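\documentclass{amsart}

\usepackage[left=1.5in,top=1.4in,right=1.5in,bottom=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{conj}{Conjecture}
\newtheorem*{ques}{Question}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
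\newcommand{\RR}{\mathscr{R}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\add}{add}

\begin{document}

\title[Exceptional bundles on projectivized cotangent bundles]{Exceptional collections of vector bundles on projectivized cotangent bundles of homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F08; Secondary 14M15, 16S37, 20G15}

\begin{abstract}
Let $X$ be a projective homogeneous variety of a split semisimple group over a field of characteristic zero, and let $Z$ be its projectivized cotangent bundle. We prove that $Z$ has a full strong exceptional collection of vector bundles, with no restriction on the Dynkin type or on the parabolic subgroup. Thus the conjecture on exceptional collections of vector bundles holds for every $X$ after passing to one explicit projective bundle. The collection has $\dim Z+1$ blocks and a Koszul endomorphism algebra, and it resolves the diagonal of $Z$ in $\dim Z$ steps. We do not prove the conjecture for $X$ itself.
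\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Be{\u\i}linson \cite{Bei} described the bounded derived category of $\PP^d$ by resolving the diagonal with external products of vector bundles. Kapranov \cite{Kap} carried this over to Grassmannians, flag varieties of type $A$ and quadrics. Their results led to the following well-known statement; see \cite{AAGZ}, \cite{KP}.

\begin{conj}
In characteristic zero, every projective homogeneous variety $X=G/P$ of a split semisimple group has a full exceptional collection whose members are vector bundles.
\end{conj}

Samokhin and van der Kallen \cite{SvdK} have constructed a full exceptional collection on every $G/P$. Its members are complexes defined by mutations, so the requirement that they be vector bundles is what remains of the conjecture. That requirement has been met one family at a time. For example, Kuznetsov and Polishchuk \cite{KP} built collections on isotropic Grassmannians, and the symplectic case was completed by Fonarev \cite{Fon} and by Guseva and Novikov \cite{GN}. In the exceptional types there are individual cases, such as the Cayley plane \cite{FM}. Ananyevskiy, Auel, Garibaldi and Zainoulline \cite{AAGZ} showed that line bundles do not suffice, even on the Borel variety of type $G_2$.

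We fix the terminology. A sequence $E_1,\dots,E_m$ in the derived category $\Db(Z)$ of a smooth projective $k$-variety $Z$ is an \textit{exceptional collection} if $\Ext^*(E_a,E_a)=k$ for all $a$ and $\Ext^*(E_b,E_a)=0$ for $b>a$. (The order is opposite to that of \cite{AAGZ}.) It is \textit{full} if it generates $\Db(Z)$, and \textit{strong} if $\Ext^q(E_a,E_b)=0$ for all $a,b$ and all $q\neq0$. A \textit{block} is a set of consecutive members with no $\Ext^*$ in either direction between distinct ones.

This paper treats a stable form of the conjecture.

\begin{ques}
Given $X=G/P$, is there a projective bundle $Z\to X$ such that $Z$ has a full strong exceptional collection of vector bundles?
\end{ques}

The question asks for more than the conjecture in that the collection is to be strong, and for less in that $X$ may be replaced by $Z$. The usual way to decompose $\Db(Z)$ is Orlov's projective bundle theorem \cite{Or92}, which pulls back a collection from $X$ and twists it. It yields vector bundles only where the conjecture is already known. Our bundles are not obtained in this way.

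\medskip

For the statements, let $k$ be a field of characteristic zero, $G$ a split semisimple group over $k$, and $X=G/P$ of dimension $d\geq1$. Let $n=[W:W_P]$ be the rank of $K_0(X)$. Write
\[
Z=\Proj_X \Sym T_X
\]
for the variety of lines in the cotangent spaces of $X$. It has dimension $2d-1$ and canonical bundle $\OO(-d)$.

\begin{thmintro}\label{A}
For every $G$ and $P$, the variety $Z$ has a full strong exceptional collection of $nd$ vector bundles, divided into $\dim Z+1$ blocks. The first two blocks generate a subcategory $\mathsf{A}$ equivalent to the derived category of a bipartite quiver with $n$ vertices and no relations, and
\[
\Db(Z)=\langle \mathsf{A},\mathsf{A}(1),\dots,\mathsf{A}(d-1)\rangle .
\]
\end{thmintro}

So the question has a positive answer in all types. For instance, if $X$ is the Grassmannian attached to the trivalent vertex of $E_8$, then $d=106$ and $n=483\,840$, and we obtain a collection with $212$ blocks on a $\PP^{105}$-bundle over $X$.

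The collection also has the finer properties of Be{\u\i}linson's. These do not follow from the projective bundle theorem even when the conjecture is known for $X$. Denote by $E_{i,j}$ the members of the $j$-th block, $0\le j\le 2d-1$.

\begin{thmintro}\label{B}
The endomorphism algebra of $\bigoplus E_{i,j}$ is Koszul. The dual collection consists of shifted vector bundles $K_{i,j}[j]$, and there is an exact sequence on $Z\times Z$
\[
0\to\bigoplus_i K_{i,2d-1}\boxtimes E_{i,2d-1}^\vee\to\dots\to
\bigoplus_i K_{i,0}\boxtimes E_{i,0}^\vee\to\OO_\Delta\to0 .
\]
The Rouquier dimension of $\Db(Z)$ equals $\dim Z$, and no full exceptional collection on $Z$ has fewer than $\dim Z+1$ blocks.
\end{thmintro}

The equality of dimensions is Orlov's conjecture \cite{Or09b} for $Z$. In \S\ref{twisted.sec} we also deduce a version of Theorem~\ref{A} for inner twisted forms of $X$.

Part~\ref{one} prepares the one deep input, which is not ours. This is the tilting bundle of Bezrukavnikov and Mirkovi\'c \cite{BM} on $T^*X$, together with the positivity of its grading, proved in \cite{BM} for Borel subgroups and by Propp \cite{Pro} for parabolic ones. Part~\ref{two} passes from $T^*X$ to $Z$. There positivity supplies the order on the collection, and the triviality of the canonical bundle of $T^*X$ removes all higher $\Ext$ groups in a range of exactly $2d$ degrees.

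The method of Part~\ref{two} has several precedents. Taking a range of degrees as long as the Gorenstein parameter is Orlov's construction for graded algebras \cite{Or09a}; see also Minamoto and Mori \cite{MM}. Deducing Koszulity from positivity and duality is an argument of Kaledin \cite[\S5.5]{BM}. Collections with $\dim+1$ blocks are studied in general by Bondal and Polishchuk \cite{BP} (for blocks of size one) and by Bridgeland and Stern \cite{BS}.

\part{Graded tilting bundles}\label{one}

\section{Graded sheaves on the cotangent bundle}

\begin{ntt}
Let $\RR=\Sym T_X$, graded so that $T_X$ has degree $2$. Put $Y=\Spec_X\RR=T^*X$. We regard $X$ as the zero section and set $U=Y\smallsetminus X$. The projection $u\colon U\to Z$ is a $\Gm$-torsor, and $u_*\OO_U=\bigoplus_{m\in\Z}\OO(m)$.

A \textit{graded sheaf} on $Y$ is a quasi-coherent graded $\RR$-module $\FF=\bigoplus\FF_m$. Equivalently, it is a sheaf equivariant for the square of the scaling action of $\Gm$. Shifts are defined by $\FF\sh{j}_m=\FF_{m+j}$. The symbol $\Hom$ always denotes all homomorphisms. Between graded vector bundles it is a graded vector space with finite-dimensional components.
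\end{ntt}

\begin{ntt}\label{even}
Since $\RR$ lives in even degrees, every graded sheaf is functorially the direct sum of its even and odd parts. An even graded sheaf $\FF$ defines a sheaf $\FF^\sim$ on $Z$ by the $\Proj$ construction, and
\[
u^*\FF^\sim=\FF|_U,\qquad \FF\sh{2}^\sim=\FF^\sim(1),\qquad
H^q(Z,\FF^\sim)=H^q(U,\FF)_0 .
\]
In particular, $\FF\mapsto\FF^\sim$ takes vector bundles to vector bundles, and complexes that are exact on $U$ to exact complexes.
\end{ntt}

We need the following form of local duality along the zero section.

\begin{lem}\label{duality}
For a graded vector bundle $\FF$ on $Y$ there are isomorphisms, natural in $\FF$,
\[
H^q_X(Y,\FF)_m\cong\bigl(H^{2d-q}(Y,\FF^\vee)_{-m-2d}\bigr)^* .
\]
\end{lem}

\begin{proof}
The zero section is regularly embedded of codimension $d$. Hence the local cohomology sheaves $\HH^q_X(\FF)$ vanish for $q\ne d$, and $\HH^d_X(\FF)=\FF\otimes_\RR\HH^d_X(\RR)$. The \v{C}ech computation for a polynomial ring in $d$ variables of degree $2$ gives
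\[
\HH^d_X(\RR)_m=(\det T_X)^{-1}\otimes\sHom_{\OO_X}(\RR_{-m-2d},\OO_X)
=\sHom_{\OO_X}(\RR_{-m-2d},\omega_X),
\]
compatibly with the action of $\RR$. Over an affine open subset of $X$, the sheaf $\FF$ is a finitely generated projective graded $\RR$-module. Therefore the components of $\FF^\vee$ are vector bundles on $X$, and the natural map
\[
\HH^d_X(\FF)_m\to\sHom_{\OO_X}\bigl((\FF^\vee)_{-m-2d},\omega_X\bigr)
\]
is an isomorphism. Now $H^q_X(Y,\FF)_m=H^{q-d}(X,\HH^d_X(\FF)_m)$. Serre duality on $X$ identifies this with the dual of
\[
H^{2d-q}\bigl(X,(\FF^\vee)_{-m-2d}\bigr)=H^{2d-q}(Y,\FF^\vee)_{-m-2d}.\qedhere
\]
\end{proof}

\section{Positivity and descent to the ground field}

\begin{ntt}\label{tilting}
A vector bundle $\TT$ on $Y$ is \textit{tilting} if $\Ext^q(\TT,\TT)=0$ for $q>0$, and $\RHom(\TT,F)\neq0$ for every nonzero object $F$ of the derived category of quasi-coherent sheaves. Both conditions are insensitive to extension of the ground field.

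The variety $Y$ is smooth, and it is projective over an affine space by the moment map. So for tilting $\TT$ the algebra $\End\TT$ is noetherian of finite global dimension, and $\RHom(\TT,-)$ identifies $\Db(Y)$ with the bounded derived category of its finitely generated right modules \cite[Thm.~7.6]{HVdB}. If $\TT$ is graded, the same holds for graded sheaves and graded modules.

We write $\add\TT$ for the category of direct summands of finite sums of copies of $\TT$.
\end{ntt}

The following known theorem is the only place where representation theory enters.

\begin{thm}[\cite{BM}, \cite{Pro}]\label{input}
Let $X=G/P$ be split over $\Q$.
\begin{enumerate}
\item There is a graded tilting bundle $\TT$ on $Y$.
\item There is a graded vector bundle $\EE$ on $Y_\CC$ such that $\add\EE=\add\TT_\CC$ after forgetting the gradings, and such that $\End\EE$ vanishes in negative degrees and is semisimple in degree zero.
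\end{enumerate}
\end{thm}

For (1), see \cite[\S1.5 and \S4]{BM} and the account in \cite[\S4]{BL}. For a Borel subgroup the bundle is constructed over a localization of $\Z$. For general $P$ it is obtained from that one by a twist, a restriction and a direct image, all defined over $\Q$. Statement (2) is part of the Koszul property of the noncommutative Springer resolution of the Slodowy slice to a nilpotent element $e$, taken here for $e=0$. See \cite[\S5.5]{BM} and \cite[Thm.~4.5]{BL} for Borel subgroups, and \cite[Prop.~3.1.4]{Pro} for all $P$.

\begin{prop}\label{ground}
Over every field $k$ of characteristic zero there are finitely many graded vector bundles $\EE_i$, $i\in I$, on $Y$ such that
\begin{enumerate}
\item $\EE=\bigoplus_i\EE_i$ is tilting;
\item $\Hom(\EE_i,\EE_{i'})_m=0$ for $m<0$;
\item $\Hom(\EE_i,\EE_{i'})_0$ equals $k$ for $i=i'$ and is zero otherwise.
\end{enumerate}
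\end{prop}

\begin{proof}
Over $\CC$, take the pairwise non-isomorphic indecomposable graded summands $\EE_i$ of the bundle in Theorem~\ref{input}(2). The three properties are insensitive to field extension, so it is enough to show that each $\EE_i$ is defined over $\Q$.

Graded vector bundles with maps of degree zero form a Krull--Schmidt category. Let $\FF_1,\dots,\FF_r$ represent the indecomposable graded summands of $\TT$ up to shift. If the identity of a graded bundle factors through a sum of copies of $\EE$, then on taking homogeneous components it factors in degree zero through a sum of shifts of $\EE$. Hence each $(\FF_a)_\CC$ is a sum of shifts of the $\EE_i$.

No $\EE_i$ occurs for two different indices $a$. Indeed, suppose that $(\FF_a)_\CC$ and $(\FF_b\sh{j})_\CC$ have a common summand. Consider the ideal of $\End(\FF_a)_0$ spanned by the maps that factor through $\FF_b\sh{j}$. After extension to $\CC$ it contains a nonzero idempotent, so it is not nilpotent. As $\End(\FF_a)_0$ is local and finite-dimensional, one of these maps is invertible. Thus $\FF_a\cong\FF_b\sh{j}$ and $a=b$.

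Let $K$ be the Grothendieck group of graded coherent sheaves on $Y$. It is a module over $\Z[v^{\pm1}]$, with $v$ acting as the shift. By homotopy invariance $K=K_0(X)\otimes\Z[v^{\pm1}]$. Since $X$ is cellular, this group is the same over $\Q$ and over $\CC$. By \ref{tilting}, the classes $[\FF_a]$ span $K$ and the classes $[\EE_i]$ form a basis.

Express $[\EE_i]$ through the $[\FF_a]$. These have disjoint supports in the basis, so only one term occurs: $[\EE_i]=c\,[\FF_a]$ with $c\in\Z[v^{\pm1}]$. Then $c$ is a unit, and $(\FF_a)_\CC$ is a single shift of $\EE_i$. So $\EE_i$ descends to $\Q$.
\end{proof}

\part{The collection on the projectivized cotangent bundle}\label{two}

From now on we fix bundles $\EE_i$ as in Proposition~\ref{ground}, and put $A=\End\EE$. This algebra is non-negatively graded with $A_0=k^I$.

\section{Cohomology of the bundles}

\begin{dfn}
Each $\EE_i$ is indecomposable as a graded bundle, so it is even or odd. For $j\in\Z$ let $I_j$ be the set of $i\in I$ for which $\EE_i\sh{j}$ is even. For $i\in I_j$ define vector bundles on $Z$ by
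\[
E_{i,j}=\EE_i\sh{j}^\sim,\qquad E_j=\bigoplus_{i\in I_j}E_{i,j}.
\]
Thus $I=I_0\sqcup I_1$ and $E_{i,j+2}=E_{i,j}(1)$.
\end{dfn}

\begin{lem}\label{punctured}
Let $\FF$ and $\FF'$ be finite sums of shifts of the $\EE_i$. Then, naturally in $\FF$ and $\FF'$,
\[
H^q\bigl(U,\sHom(\FF,\FF')\bigr)_m=
\begin{cases}
\Hom(\FF,\FF')_m & \text{if } q=0,\\
\bigl(\Hom(\FF',\FF)_{-m-2d}\bigr)^* & \text{if } q=2d-1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Neither $\sHom(\FF,\FF')$ nor its dual has higher cohomology on $Y$. By Lemma~\ref{duality}, the group $H^q_X(Y,\sHom(\FF,\FF'))_m$ vanishes for $q\neq 2d$, and it is dual to $\Hom(\FF',\FF)_{-m-2d}$ for $q=2d$. Since $2d\ge2$, the claim follows from the long exact sequence of local cohomology.
\end{proof}

Together with \ref{even}, this computes all $\Ext$ groups between our bundles.

\begin{cor}\label{ext}
For $i\in I_j$ and $i'\in I_{j'}$ we have
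\[
\Ext^q_Z(E_{i,j},E_{i',j'})=
\begin{cases}
\Hom(\EE_i,\EE_{i'})_{j'-j} & \text{if } q=0,\\
\bigl(\Hom(\EE_{i'},\EE_i)_{j-j'-2d}\bigr)^* & \text{if } q=2d-1,\\
0&\text{otherwise.}
\end{cases}
\]
In particular, the bundles $E_{i,j}$ with $0\le j\le 2d-1$, ordered by increasing $j$, form a strong exceptional collection. Those with a fixed $j$ form a block.
\end{cor}

\begin{proof}
The formula is the degree zero part of Lemma~\ref{punctured} for $\FF=\EE_i\sh{j}$ and $\FF'=\EE_{i'}\sh{j'}$. In the stated range we have $j-j'-2d<0$, so the second line vanishes by Proposition~\ref{ground}(2). The first line vanishes for $j'<j$ for the same reason. For $j'=j$ it is given by Proposition~\ref{ground}(3).
\end{proof}

\section{Koszul complexes and fullness}

On projective space, fullness is proved with the Koszul complex. Its role is played here by the resolutions of the simple $A$-modules.

\begin{ntt}
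Let $S_i$ be the one-dimensional quotient, in degree zero, of the projective right $A$-module $\Hom(\EE,\EE_i)$. By \ref{tilting}, its minimal graded projective resolution $P^i_\bullet$ is finite and has finitely generated terms. Each term is a sum of shifts of the modules $\Hom(\EE,\EE_{i'})$. Hence
\[
P^i_\bullet=\Hom(\EE,\LL^i_\bullet)
\]
for a finite complex $\LL^i_\bullet$ of sums of shifts of the $\EE_{i'}$, with $\LL^i_0=\EE_i$.
\end{ntt}

\begin{lem}\label{exact}
The complex $\LL^i_\bullet$ is exact on $U$.
\end{lem}

\begin{proof}
A vector field $f\in H^0(X,T_X)$ is a function on $Y$. It defines a central element of $A$ of degree $2$, which kills $S_i$. So $P^i_\bullet[f^{-1}]$ is a finite exact complex of projective $A[f^{-1}]$-modules, and is therefore contractible. Hence $\LL^i_\bullet=P^i_\bullet\otimes_A\EE$ is contractible on the open set $\{f\ne0\}$. These sets cover $U$, because $T_X$ is generated by global sections.
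\end{proof}

The next proposition is the Koszul property of $A$, proved by Kaledin's argument. We include the proof since we need the length and the last term of the resolution.

\begin{prop}\label{linear}
The complex $\LL^i_\bullet$ has length $2d$. Its term $\LL^i_p$ is a sum of bundles $\EE_{i'}\sh{-p}$, and $\LL^i_{2d}\cong\EE_i\sh{-2d}$.
\end{prop}

\begin{proof}
Fix $i'\in I$. By Lemma~\ref{exact}, the spectral sequence with first page
\[
H^q\bigl(U,\sHom(\LL^i_p,\EE_{i'})\bigr)
\]
converges to zero. By Lemma~\ref{punctured} it has only two rows. The row $q=0$ is the complex $\Hom(\LL^i_\bullet,\EE_{i'})$. The row $q=2d-1$ is, in internal degree $m$, dual to $\Hom(\EE_{i'},\LL^i_\bullet)_{-m-2d}$. As $P^i_\bullet$ resolves $S_i$, the latter row has cohomology only if $i'=i$, $p=0$ and $m=-2d$, and there the cohomology is one-dimensional.

The only differential between the rows raises $p$ by $2d$, and it must be an isomorphism. Summing over $i'$, we find that $\Ext^p_A(S_i,A)=0$ for $p\ne2d$, and that $\Ext^{2d}_A(S_i,A)$ is the simple left module attached to $i$, placed in degree $-2d$.

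If $\ell$ is the length of $P^i_\bullet$, then $\Ext_A^\ell(S_i,A)\neq0$ by minimality and Nakayama's lemma. So $\ell=2d$, and $\Hom_A(P^i_\bullet,A)$ is the minimal projective resolution of that simple left module. This identifies $\LL^i_{2d}$.

In the minimal resolution of a module concentrated in degree $m$, the $p$-th term is generated in degrees $\geq m+p$. So $P^i_p$ is generated in degrees $\ge p$. Likewise $\Hom_A(P^i_p,A)$ is generated in degrees $\ge-2d+(2d-p)=-p$, which means that $P^i_p$ is generated in degrees $\le p$. Hence it is generated in degree exactly $p$.
\end{proof}

\begin{cor}\label{koszul}
For every $j\in\Z$ and $i\in I_j$ there is an exact sequence of vector bundles on $Z$
\begin{equation}\label{seq}
0\to E_{i,j-2d}=F_{2d}\to F_{2d-1}\to\dots\to F_1\to F_0=E_{i,j}\to0
\end{equation}
with $F_p\in\add E_{j-p}$.
\end{cor}

\begin{proof}
Apply $(-)^\sim$ to the even part of $\LL^i_\bullet\sh{j}$, and use Lemma~\ref{exact} and Proposition~\ref{linear}.
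\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\mathsf{C}\subset\Db(Z)$ be generated by the strong exceptional collection of Corollary~\ref{ext}. By \eqref{seq}, a triangulated subcategory containing $2d$ consecutive blocks contains the next block on each side. So $\mathsf{C}$ contains $E_{i,j}$ for all $j\in\Z$ and $i\in I_j$.

Let $F\in\Db(Z)$ be right orthogonal to $\mathsf{C}$, and let $\iota\colon U\to Y$ be the inclusion. For $i\in I_j$ we have $\EE_i|_U\cong u^*E_{i,j}$ as ungraded bundles. Therefore
\begin{align*}
\RHom_Y(\EE_i,R\iota_*u^*F)&=\RHom_U(u^*E_{i,j},u^*F)\\
&=\bigoplus_{m\in\Z}\RHom_Z(E_{i,j-2m},F)=0 .
\end{align*}
As $\EE$ is tilting, $R\iota_*u^*F=0$. Thus $u^*F=0$, and $F=0$. The subcategory $\mathsf{C}$ is admissible, being generated by an exceptional collection, so $\mathsf{C}=\Db(Z)$.

The collection has $d\,|I|$ members and $K_0(Z)$ has rank $dn$. Hence $|I|=n$. Both $I_0$ and $I_1$ are nonempty, since otherwise $F_1$ would vanish in \eqref{seq}. So there are exactly $2d$ blocks.

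By Corollary~\ref{ext}, the algebra $\End(E_0\oplus E_1)$ is the path algebra of the quiver with vertex set $I_0\sqcup I_1$ and with $\dim\Hom(\EE_i,\EE_{i'})_1$ arrows from $i\in I_0$ to $i'\in I_1$. This describes $\mathsf{A}$. Finally, the blocks numbered $2m$ and $2m+1$ generate $\mathsf{A}(m)$.
\end{proof}

\begin{rem}
We have $E_{j+2d}=E_j\otimes\omega_Z^{-1}$, and Corollary~\ref{ext} gives $\Ext^{q}(E_j,E_{j'})=0$ for $q>0$ and all $j'\ge j$. So the bundles $E_{i,j}$, $j\in\Z$, form a geometric helix in the sense of \cite{BS}.
\end{rem}

\begin{ex}
Let $X=\PP^d$, so that $Z$ is the incidence divisor in $\PP^d\times(\PP^d)^\vee$ and $\OO(1)=\OO(1,1)$. For $\EE_i$ one can take suitable shifts of the pullbacks of $\OO(i)$, $0\le i\le d$. The $j$-th block then consists of the line bundles $\OO(a,b)$ with $a+b=j$ and $0\le a-b\le d$. For $d=2$ the variety $Z$ is the Borel variety of type $A_2$, and the four blocks are
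\[
\{\OO,\OO(1,-1)\},\quad\{\OO(1,0)\},\quad\{\OO(1,1),\OO(2,0)\},\quad\{\OO(2,1)\}.
\]
\end{ex}

\begin{rem}
The argument does not descend to $X$. A graded bundle on $Y$ is an iterated extension of shifted pullbacks of bundles on $X$. Restriction to the zero section splits these extensions, and neither the tilting property nor positivity need pass to the individual factors.
\end{rem}

\section{The dual collection and the diagonal}

Put $T=E_0\oplus\dots\oplus E_{2d-1}$ and $\Lambda=\End T$. We grade $\Lambda$ by placing $\Hom(E_j,E_{j'})$ in degree $j'-j$. By Theorem~\ref{A}, the functor $\RHom(T,-)$ identifies $\Db(Z)$ with the bounded derived category of finite-dimensional right $\Lambda$-modules. Let $S_{i,j}$ be the simple quotient of $\Hom(T,E_{i,j})$.

\begin{dfn}
Let $0\le j\le 2d-1$ and $i\in I_j$. In the notation of \eqref{seq}, put $K_{i,j}=\ker(F_j\to F_{j-1})$, where $F_{-1}=0$. This is a vector bundle, because \eqref{seq} is a finite exact sequence of vector bundles.
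\end{dfn}

\begin{lem}\label{dual}
The complex $\Hom(T,F_j)\to\dots\to\Hom(T,F_0)$ is a projective resolution of $S_{i,j}$. Consequently $\RHom(T,K_{i,j}[j])\cong S_{i,j}$.
\end{lem}

\begin{proof}
For $0\le p\le j$ the bundle $F_p$ lies in $\add T$, so the terms are projective. Let $0\le j'\le 2d-1$ and $i'\in I_{j'}$. By Lemma~\ref{punctured},
\[
\Hom(E_{i',j'},F_p)=\Hom(\EE_{i'},\LL^i_p)_{j-j'} .
\]
By Proposition~\ref{linear}, the right side vanishes for $p>j-j'$, and in particular for $p>j$. So the component of our complex at $(i',j')$ is the whole complex $\Hom(\EE_{i'},\LL^i_\bullet)_{j-j'}$. Its homology is $k$, at $p=0$, if $(i',j')=(i,j)$, and is zero otherwise. This proves the first claim. The second follows since $F_j\to\dots\to F_0$ is quasi-isomorphic to $K_{i,j}[j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The resolutions in Lemma~\ref{dual} are linear, so $\Lambda$ is Koszul. The same lemma shows that the objects $K_{i,j}[j]$ form the dual collection.

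The bundle $T\boxtimes T^\vee$ is tilting on $Z\times Z$. It identifies $\Db(Z\times Z)$ with the bounded derived category of finite-dimensional $\Lambda$-bimodules, and it takes $\OO_\Delta$ to $\Lambda$. Filter $\Lambda$ by the sub-bimodules
\[
\Lambda_{\le j}=\bigoplus_{j'\le j}\Hom(E_{j'},T).
\]
The quotient $\Lambda_{\le j}/\Lambda_{\le j-1}$ is $\bigoplus_{i\in I_j} S_{i,j}\otimes_k\Hom(E_{i,j},T)$. By Lemma~\ref{dual} it corresponds to $R_j[j]$, where
\[
R_j=\bigoplus_{i\in I_j}K_{i,j}\boxtimes E_{i,j}^\vee .
\]

We obtain objects $C_j$ with $C_{-1}=0$ and $C_{2d-1}=\OO_\Delta$, and exact triangles $C_{j-1}\to C_j\to R_j[j]$. Consider the spectral sequence of cohomology sheaves of this tower. Since the $j$-th factor is a sheaf placed in degree $-j$, the first page is a single complex $R_{2d-1}\to\dots\to R_0$, and there are no further differentials. This complex therefore resolves $\OO_\Delta$.

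Using the resolution as a Fourier--Mukai kernel, we see that every object of $\Db(Z)$ is built from sums of shifts of the $K_{i,j}$ by taking $2d-1$ cones. So the Rouquier dimension of $\Db(Z)$ is at most $\dim Z$. The opposite inequality holds for every variety \cite[\S7]{Rou}. Finally, a full exceptional collection with $m$ blocks builds every object with $m-1$ cones, so $m\ge\dim Z+1$.
\end{proof}

\section{Twisted forms}\label{twisted.sec}

Semiorthogonal decompositions of twisted flag varieties were obtained by Ananyevskiy and Samokhin \cite{AS}, starting from the complexes of \cite{SvdK}. The variety $Z$ is canonically attached to $X$, so it can be twisted along with $X$. On its twisted forms the components are generated by vector bundles.

\begin{cor}
Let $X'$ be the twist of $X$ by a torsor under the adjoint group of $G$, and let $Z'$ be its projectivized cotangent bundle. There are vector bundles $E'_{i,j}$ on $Z'$, for $0\le j\le2d-1$ and $i\in I_j$, whose direct sum is tilting. The algebra $D_i=\End E'_{i,j}$ is a central division algebra over $k$ that does not depend on $j$. These bundles generate a semiorthogonal decomposition of $\Db(Z')$ with $d$ components equivalent to $\Db(D_i)$ for each $i\in I$.
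\end{cor}

\begin{proof}
Let $E$ be the base change of $E_{i,j}$ to $\ol{k}$. Since $\Ext^1(E,E)=0$, the subgroup of those $g\in G(\ol{k})$ with $g^*E\cong E$ is open. It is therefore all of $G(\ol{k})$. The Galois actions on $Z_{\ol{k}}$ that define $Z$ and $Z'$ differ by elements of this group, and $E$ descends to $Z$. So the isomorphism class of $E$ is also invariant under the action that defines $Z'$.

Choose a finite Galois extension $L/k$ that splits the torsor, and push $(E_{i,j})_L$ forward along $Z_L\cong Z'_L\to Z'$. The resulting bundle becomes $E^{\oplus[L:k]}$ over $\ol{k}$. Let $E'_{i,j}$ be an indecomposable summand of it. It becomes $E^{\oplus r}$ over $\ol{k}$ for some $r\geq1$. Its endomorphism algebra is thus central simple and has no nontrivial idempotents, so it is a division algebra. The line bundle $\OO(1)$ is defined on $Z'$, so we may choose $E'_{i,j+2}=E'_{i,j}(1)$.

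By flat base change, the $\Ext$ groups between the $E'_{i,j}$ vanish exactly when those between the $E_{i,j}$ do. For the same reason, an object right orthogonal to all $E'_{i,j}$ vanishes over $\ol{k}$ by Theorem~\ref{A}, and hence is zero. Each $E'_{i,j}$ generates an admissible subcategory equivalent to $\Db(D_i)$, and the claims follow.
\end{proof}

\begin{thebibliography}{AAGZ}

\bibitem[AAGZ]{AAGZ}
A.~Ananyevskiy, A.~Auel, S.~Garibaldi, and K.~Zainoulline, \emph{Exceptional collections of line bundles on projective homogeneous varieties}, Adv. Math. \textbf{236} (2013), 111--130.

\bibitem[AS]{AS}
A.~Ananyevskiy and A.~Samokhin, \emph{Semiorthogonal decompositions for families of twisted flag varieties}, arXiv:2609.05203.

\bibitem[Bei]{Bei}
A.~Be{\u\i}linson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BL]{BL}
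R.~Bezrukavnikov and I.~Losev, \emph{Dimensions of modular irreducible representations of semisimple Lie algebras}, arXiv:2005.10030.

\bibitem[BM]{BM}
R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. \textbf{178} (2013), 835--919.

\bibitem[BP]{BP}
A.~Bondal and A.~Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994), 219--260.

\bibitem[BS]{BS}
T.~Bridgeland and D.~Stern, \emph{Helices on del Pezzo surfaces and tilting Calabi--Yau algebras}, Adv. Math. \textbf{224} (2010), 1672--1716.

\bibitem[FM]{FM}
D.~Faenzi and L.~Manivel, \emph{On the derived category of the Cayley plane II}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1057--1074.

\bibitem[Fon]{Fon}
A.~Fonarev, \emph{Full exceptional collections on Lagrangian Grassmannians}, arXiv:1911.08968.

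\bibitem[GN]{GN}
L.~Guseva and A.~Novikov, \emph{Full exceptional collections on the isotropic Grassmannians}, arXiv:2505.13005.

\bibitem[HVdB]{HVdB}
L.~Hille and M.~Van den Bergh, \emph{Fourier--Mukai transforms}, Handbook of tilting theory, London Math. Soc. Lecture Note Ser. \textbf{332}, 2007, pp.~147--177.

\bibitem[Kap]{Kap}
M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988), 479--508.

\bibitem[KP]{KP}
A.~Kuznetsov and A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians}, J. Eur. Math. Soc. \textbf{18} (2016), 507--574.

\bibitem[MM]{MM}
H.~Minamoto and I.~Mori, \emph{The structure of AS-Gorenstein algebras}, Adv. Math. \textbf{226} (2011), 4061--4095.

\bibitem[Or92]{Or92}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

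\bibitem[Or09a]{Or09a}
D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. \textbf{270}, 2009, pp.~503--531.

\bibitem[Or09b]{Or09b}
D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem[Pro]{Pro}
O.~Propp, \emph{Cohomological boundedness of twisted coherent Springer sheaves}, arXiv:2602.17927.

\bibitem[Rou]{Rou}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem[SvdK]{SvdK}
A.~Samokhin and W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\Z$}, arXiv:2407.13653.

\end{thebibliography}

\end{document}
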